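\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\real{\mathbb{R}}
\def\var{\mathrm{var}}
\def\id{\mathrm{id}}
\def\JJ{\mathcal{J}}
\def\LL{\mathcal{L}}
\def\RR{\mathcal{R}}

\begin{document}
\title[Short proofs for the susceptibility function]
{Short proofs of Baladi's theorems on the susceptibility function
of piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a piecewise expanding unimodal map with invariant density $\rho$.
The derivative of $\rho$, viewed as a measure, is the fixed point of an
explicit affine contraction. From this observation and exponential mixing,
we obtain short proofs of Baladi's theorems on the poles and residues of the
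susceptibility function $\Psi(z)$, and of her resummation of $\Psi(1)$.
The same observation turns her two examples of non-Lipschitz dependence of
the SRB measure into exact computations.
\end{abstract}
\maketitle

\section{Introduction and main results}

Suppose that each map of a family $f_t=f+tX\circ f$ has a single SRB measure
$\mu_t$, and fix a smooth observable $\varphi$. The linear response problem
asks whether $\RR(t)=\int\varphi\,d\mu_t$ has a derivative at $t=0$, and for
a formula. Ruelle solved it for uniformly hyperbolic attractors \cite{Ru97}.
For interval maps with $\mu_0=\rho\,dx$, his candidate \cite{Ru98,Ru05} for
$\RR'(0)$ is the value at $z=1$ of the susceptibility function
\begin{equation}\label{psi}
\Psi(z)=\sum_{n=0}^\infty\kappa_nz^n\,,\qquad
\kappa_n=\int X\rho\,(\varphi\circ f^n)'\,dx\,.
\end{equation}

Baladi \cite{Ba} analysed $\Psi$ for piecewise expanding unimodal maps. Her
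main theorems on $\Psi$ \cite[Thms 5.1, 5.2]{Ba} concern a preperiodic
critical point. They extend $\Psi$ meromorphically beyond the unit circle,
locate its poles on the circle, compute the residue at $1$, and give
conditions under which the poles disappear. For an infinite critical orbit,
she resums $\Psi(1)$ when a weighted total jump $\JJ(f,X)$ is zero
\cite[Prop.~4.4]{Ba}. She also exhibits two tent maps at which $\RR$ is not
Lipschitz \cite[Thms 6.1, 6.2]{Ba}. The first example is due to Avila, and
Mazzolena \cite{MM} found examples independently.

We reprove all of these statements, with no added hypothesis. They are
Theorems \ref{M1} and \ref{M2}, Proposition \ref{resum}, and Theorems
\ref{ex1} and \ref{ex2} below. The only dynamical results that we quote are
the two classical facts (A) and (B) of Section \ref{setting}, on which
\cite{Ba} relies too.

\smallskip

The difficulty is to show that the measure $D\rho$, the derivative of $\rho$,
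consists of atoms on the critical orbit plus a density {\it of bounded
variation}. In \cite[Prop.~3.3]{Ba}, where the idea is said to come from
work of Ruelle, this is obtained by approximating $\rho$ by iterates of a
smooth function, bounding distortion to second order, and applying Helly's
theorem. The poles are then found from the spectrum of a second transfer
operator, on an auxiliary Banach space and on a finite-dimensional space of
step functions. The decomposition of $\rho$ was developed further in
\cite{BS,GHW}, and \cite{BMS} derives from \cite{Ba,BS} a formula for $\Psi$
in terms of the critical orbit.

Closest to our argument is the work of Contreras and Dolgopyat
\cite[\S\S2--4]{CD}, who found the series for the almost everywhere derivative
of $\rho$ that reappears in Proposition \ref{dec}. They differentiate the
$n$th iterate of the transfer operator and let $n\to\infty$, using mixing,
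the Lasota--Yorke inequality, and bounds on the variation of $1/(f^n)'$. The
jumps, and the absolute continuity of the remainder, need further arguments.

Here the invariance equation is differentiated {\it once, as an identity
between measures}. The result is
$$
D\rho=f_*\bigl(D\rho/f'\bigr)+\hbox{(one atom)}+
\hbox{(one function of bounded variation)}\,.
$$
As $\mu\mapsto f_*(\mu/f')$ contracts the total variation norm, a geometric
series gives the atoms and the density together. No approximation, distortion
estimate, compactness argument or mixing enters this step. An integration by
parts, as in \cite{Ba}, then shows in the Markov case that $\kappa_n$ is a
periodic sequence up to an exponentially small error, and both theorems on
the poles can be read off from that sequence.

\section{Setting and the transfer operator}\label{setting}

Let $I=[a,b]$ and $a<c<b$. Let $f:I\to I$ be continuous, and put
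$c_k=f^k(c)$. The assumptions of \cite{Ba} are:
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item $f$ increases on $[a,c]$ and decreases on $[c,b]$;
\item both branches are $C^3$ up to their endpoints, and
$\xi:=\sup 1/|f'|<1$;
\item $c_k\ne c$ for all $k\ge1$;
\item $f$ is topologically mixing on $K=[c_2,c_1]$.
\end{enumerate}
We take $\varphi\in C^1(I)$, and $X$ of class $C^2$ near $f(I)$. Only the
values of $X$ on $K$ will matter, so we may suppose that $X\in C^2(\real)$.

For a function $u$ of bounded variation on $\real$, taken modulo null sets,
$Du$ is its distributional derivative and $\var\,u$ is the total variation
norm of the measure $Du$. The value of $u$ at a point always means the
average of its one-sided limits. With this convention,
$D(uv)=u\,Dv+v\,Du$. We write $BV$ for the Banach space of such functions
which vanish outside $I$, with the norm $\var$.

The transfer operator is defined by $f_*(u\,dx)=(\LL u)\,dx$. Note that
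$|\LL u|\le\LL|u|$. We use two classical facts.

\smallskip
\noindent{\bf (A)} \cite{LY,LiY} Under (i) and (ii), there is exactly one
probability density $\rho$ on $I$ with $\LL\rho=\rho$, and $\rho\in BV$.

\smallskip
\noindent{\bf (B)} (\cite{HK}; see also \cite[Ch.~3]{Bb}.) If (iv) holds as
well, then $\rho$ vanishes outside $K$, and there are $C>0$ and
$\theta\in(0,1)$ such that, for every $u\in BV$ vanishing outside $K$,
$$
\var\Bigl(\LL^nu-\rho\int u\,dx\Bigr)\le C\theta^n\,\var\,u\,,\qquad n\ge0\,.
$$

Put $w=1/f'$, extended to $\real$ by $w(a)$ on the left of $I$ and by $w(b)$
on the right. Then $|w|\le\xi$, and
\begin{equation}\label{Dw}
Dw=w'\,dx+\bigl(w(c+)-w(c-)\bigr)\delta_c\,,\qquad\hbox{with } w'\in BV\,.
\end{equation}
The next lemma is the duality computation commonly used to derive
Lasota--Yorke inequalities.

\begin{lemma}\label{dual}
If $u\in BV$, then $D(\LL u)=f_*D(wu)$. In particular, $\LL u\in BV$ and
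$\var(\LL u)\le\var(wu)$.
\end{lemma}

\begin{proof}
For a smooth test function $\psi$, the function $\psi\circ f$ is Lipschitz,
because $f$ is continuous. Hence
$$
\int\psi'\,\LL u\,dx=\int_I(\psi'\circ f)\,u\,dx
=\int_I(\psi\circ f)'\,wu\,dx=-\int_I(\psi\circ f)\,D(wu)\,.\qedhere
$$
\end{proof}

\section{The measure $D\rho$ and the coefficients of $\Psi$}\label{derivative}

The following proposition does not require (iv).

\begin{proposition}\label{dec}
Assume {\rm(i)--(iii)}. Then
$$
D\rho=\sum_{k=1}^\infty\sigma_k\delta_{c_k}+g\,dx\,,\qquad
\sigma_k=\frac{\rho(c)\bigl(w(c+)-w(c-)\bigr)}{(f^{k-1})'(c_1)}=O(\xi^k)\,,
$$
where $g\in BV$ and $|g|\le\mathrm{const}\cdot\rho$. If both branches of $f$
are affine, then $g=0$.
\end{proposition}

\begin{proof}
For a finite measure $\mu$ on $I$, set $T\mu=f_*(w\mu)$. Then
$\|T\|\le\xi<1$, and
$$
T\delta_x=w(x)\,\delta_{f(x)}\,,\qquad T(u\,dx)=\LL(wu)\,dx\,.
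$$
Apply Lemma \ref{dual} to $\rho=\LL\rho$ and use (\ref{Dw}):
$$
D\rho=f_*(w\,D\rho+\rho\,Dw)=T(D\rho)+\sigma_1\delta_{c_1}+u_0\,dx\,,
\qquad u_0=\LL(w'\rho)\in BV\,.
$$
Therefore $D\rho=\sum_{n\ge0}T^n(\sigma_1\delta_{c_1}+u_0\,dx)$. By (iii),
this is the stated formula, with $g=\sum_{n\ge0}u_n$ and
$u_{n+1}=\LL(wu_n)$. For affine branches, $w'=0$ and so $g=0$.

Since $\LL\rho=\rho$, induction gives $|u_n|\le\xi^n\sup|w'|\cdot\rho$. This
bounds $|g|$. Together with Lemma \ref{dual}, it also yields
$$
\var\,u_{n+1}\le\var(w^2u_n)\le\xi^2\,\var\,u_n+\var(w^2)\sup|u_n|
\le\xi^2\,\var\,u_n+O(\xi^n)\,.
$$
Thus $\var\,u_n=O(\xi^n)$, and the series for $g$ converges in $BV$.
\end{proof}

In the notation of \cite{Ba}, the atoms form the derivative of the saltus
part $\rho_s$, and $g$ is the derivative of the regular part $\rho_r$. So we
have recovered \cite[Prop.~3.3]{Ba}.

\smallskip

From here until the end of Section \ref{markov}, assume (i)--(iv). Let
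$N\le\infty$ be the number of distinct points among $c_1,c_2,\dots$, and let
$s_k=\rho(c_k+)-\rho(c_k-)$, which is the sum of the $\sigma_j$ with
$c_j=c_k$. By Proposition \ref{dec},
\begin{equation}\label{DXrho}
D(X\rho)=\eta+h\,dx\,,\qquad
\eta=\sum_{k=1}^Ns_kX(c_k)\,\delta_{c_k}\,,\qquad h=X'\rho+Xg\,.
\end{equation}
The function $h$ is in $BV$ and vanishes outside $K$. The {\it weighted total
jump} of \cite{Ba} is the mass of the finite measure $\eta$:
$$
\JJ=\JJ(f,X)=\sum_{k=1}^Ns_kX(c_k)\,.
$$
We abbreviate $\bar\varphi=\int\varphi\rho\,dx$.

\begin{proposition}\label{coef}
We have $\int h\,dx=-\JJ$, and
\begin{equation}\label{kappa}
\kappa_n=-\int\varphi\circ f^n\,d\eta-\int\varphi\,\LL^nh\,dx
=\int(\bar\varphi-\varphi\circ f^n)\,d\eta+O(\theta^n)\,.
\end{equation}
In particular, $\kappa_n$ is bounded and $\Psi$ is holomorphic for $|z|<1$.
\end{proposition}

\begin{proof}
Since $X\rho$ has compact support, $D(X\rho)$ has mass zero, that is,
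$\int h\,dx=-\JJ$. The first equality in (\ref{kappa}) comes from integrating
(\ref{psi}) by parts and using (\ref{DXrho}). For the second, (B) gives
$\LL^nh=-\JJ\rho+O(\theta^n)$ in $BV$.
\end{proof}

\begin{remark}\label{conv}
In \cite{Ba}, $\kappa_n$ is also written $\int\LL_0^n(X\rho)\,\varphi'\,dx$,
after a change of variables, and $h$ is written $X'\rho_s+(X\rho_r)'$. What
is called there the residue at $z=1$ of a function $F$ is
$\lim_{z\to1}(1-z)F(z)$, the negative of the usual residue. We state our
results in terms of this limit.
\end{remark}

\section{The non-Markov case}\label{nonmarkov}

In this section $N=\infty$, so that $s_k=\sigma_k$. For $|z|<1$, we write
$(\id-z\LL)^{-1}h=\sum_{n\ge0}z^n\LL^nh$.

\begin{proposition}\label{resum}
For $|z|<1$,
\begin{equation}\label{formula}
\Psi(z)=-\sum_{j=1}^\infty\varphi(c_j)\sum_{k=1}^jz^{j-k}s_kX(c_k)
-\int\varphi\,(\id-z\LL)^{-1}h\,dx\,.
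\end{equation}
The last term, with its sign, is the sum of $\JJ\bar\varphi/(1-z)$ and a
function holomorphic for $|z|<1/\theta$. If $\JJ=0$, then all the series on
the right of {\rm(\ref{formula})} converge at $z=1$, and thus define a
number $\Psi_1$.
\end{proposition}

\begin{proof}
Multiply the first equality in (\ref{kappa}) by $z^n$ and sum over $n$. The
double series $\sum_{n,k}z^ns_kX(c_k)\varphi(c_{k+n})$ converges absolutely,
and setting $j=k+n$ gives (\ref{formula}). The claim on the last term follows
from $\LL^nh=-\JJ\rho+O(\theta^n)$. If $\JJ=0$, then $\LL^nh=O(\theta^n)$
and $\sum_{k\le j}s_kX(c_k)=-\sum_{k>j}s_kX(c_k)=O(\xi^j)$.
\end{proof}

\section{The Markov case}\label{markov}

Suppose now that $c_{n_0}$ is the first periodic point on the orbit of $c$,
and that its minimal period is $n_1$. Then $N=n_0+n_1-1$.

\begin{theorem}\label{M1}
The function $\Psi$ extends meromorphically to $|z|<1/\theta$. Every pole in
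this disc is simple and is an $n_1$th root of unity. Suppose that
\begin{itemize}
\item[(a)] $\bar\varphi=0$ and $\varphi(c_k)=0$ for all $k\ge n_0$, or
\item[(b)] $X(c_k)=0$ for all $k\ge1$.
\end{itemize}
Then $\Psi$ is holomorphic for $|z|<1/\theta$, and the series
$\sum_n\kappa_n$ converges to $\Psi(1)$.
\end{theorem}

For $n_0\le m\le N$, let $\JJ_m$ be the sum of the numbers $s_kX(c_k)$ over
those $k\in\{1,\dots,N\}$ for which $k+n_0-1\equiv m$ modulo $n_1$. These are
the numbers $\JJ^{n_1,n_0}_m$ of \cite{Ba}. Their sum is $\JJ$.

\begin{theorem}\label{M2}
If all the $\JJ_m$ are zero, then $\Psi$ is holomorphic for $|z|<1/\theta$,
and $\sum_n\kappa_n$ converges to $\Psi(1)$. In general,
$$
\lim_{z\to1}(1-z)\Psi(z)
=\JJ\cdot\Bigl(\bar\varphi-\frac1{n_1}\sum_{j=n_0}^{N}\varphi(c_j)\Bigr)\,.
$$
In particular, if $\JJ=0$, then $\Psi$ is holomorphic at $1$, and $\Psi(1)$
is the Abel sum of $\sum_n\kappa_n$.
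\end{theorem}

The two theorems are proved together.

\begin{proof}
After $n_0-1$ steps, every atom of $\eta$ has landed on the cycle:
$f_*^{n_0-1}\eta=\sum_{m=n_0}^N\JJ_m\delta_{c_m}$. So (\ref{kappa}) reads
$$
\kappa_{n_0-1+j}=\beta_j+O(\theta^j)\,,\qquad
\beta_j=\sum_{m=n_0}^N\JJ_m\bigl(\bar\varphi-\varphi(c_{m+j})\bigr)\,,
\qquad j\ge0\,.
$$
The sequence $\beta_j$ is $n_1$-periodic. Hence
$$
\Psi(z)-z^{n_0-1}\,
\frac{\beta_0+\beta_1z+\dots+\beta_{n_1-1}z^{n_1-1}}{1-z^{n_1}}
$$
is holomorphic for $|z|<1/\theta$. This gives the extension and the
description of its poles. It also shows that $(1-z)\Psi(z)$ tends, as
$z\to1$, to the mean of $\beta_j$ over a period, which is the stated limit.
When $\JJ=0$, this limit is zero, so there is no pole at $1$.

Finally, each of the conditions (a), (b), and ``all $\JJ_m$ are zero'' makes
every $\beta_j$ vanish. Then $\kappa_n=O(\theta^n)$, which proves the
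remaining claims.
\end{proof}

\section{Non-Lipschitz dependence of the SRB measure}\label{tent}

For $\sqrt2\le\lambda\le2$, let $g_\lambda(x)=\lambda\min(x,1-x)$ on $[0,1]$.
Write $\gamma_\lambda$ for its invariant density, and
$c_n=c_n(\lambda)=g_\lambda^n(1/2)$. In the next two theorems, $\varphi$ is
any $C^1$ function supported in $U=(\sqrt2-1,1/2)$ with the stated
normalisation.

\begin{theorem}\label{ex1}
There are $\lambda_k\in[\sqrt2,2)$, for $k\ge1$, tending to $2$, such that
$c_{k+2}(\lambda_k)$ is fixed by $g_{\lambda_k}$ and, if
$\int\varphi\gamma_2\,dx=1$,
$$
\int\varphi\gamma_{\lambda_k}\,dx-\int\varphi\gamma_2\,dx
\ge\tfrac12\,k\,(2-\lambda_k)\,.
$$
\end{theorem}

\begin{theorem}\label{ex2}
There are $\nu_\ell\in(\sqrt2,2)$, for even $\ell\ge4$, tending to $\sqrt2$,
such that $c_\ell(\nu_\ell)$ is fixed by $g_{\nu_\ell}$ and, if
$\int\varphi\gamma_{\sqrt2}\,dx=1$,
$$
\int\varphi\gamma_{\sqrt2}\,dx-\int\varphi\gamma_{\nu_\ell}\,dx
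\ge\tfrac1{32}\,\ell\,(\nu_\ell-\sqrt2)\,.
$$
\end{theorem}

The proofs show that, for $\lambda=2$, $\sqrt2$, $\lambda_k$ and $\nu_\ell$,
no point $c_n(\lambda)$ lies in $U$. So $\varphi$ vanishes on all these
orbits, as required in \cite{Ba}. Equations (\ref{lk}) and (\ref{nl}) below
show that $k$ and $\ell$ are comparable to $|\ln(2-\lambda_k)|$ and
$|\ln(\nu_\ell-\sqrt2)|$. Keller's modulus of continuity $|t\ln|t||$
\cite{Ke} is therefore attained. For general results on the failure of the
Lipschitz property, see \cite[Thm 7.1]{BS} and its corrigendum.

\smallskip

The nonzero fixed point of $g_\lambda$ is $p=\lambda/(1+\lambda)>1/2$. Its
other preimage is $1-p\le\sqrt2-1$. Put $d_n=(g_\lambda^{n-1})'(c_1)$. The
following lemma is a form of the classical explicit formula for
$\gamma_\lambda$ (see \cite{ITN}).

\begin{lemma}\label{value}
Suppose that no $c_n$, $n\ge1$, lies in $U\cup\{1/2\}$. Then
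$\gamma_\lambda$ is equal on $U$ to a constant $v_\lambda>0$, and
$$
\frac1{v_\lambda}=\frac2\lambda\sum_{n=1}^\infty\frac{c_n-p}{d_n}\,.
$$
\end{lemma}

\begin{proof}
Put $v_\lambda=\gamma_\lambda(1/2)$. By Proposition \ref{dec},
$D\gamma_\lambda=-(2v_\lambda/\lambda)\sum_n\delta_{c_n}/d_n$. This measure
vanishes on $U\cup\{1/2\}$, so $\gamma_\lambda=v_\lambda$ on $U$. The formula
is the identity $1=\int\gamma_\lambda\,dx=-\int(x-p)\,D\gamma_\lambda$.
\end{proof}

We begin with Theorem \ref{ex1}.

\begin{proof}
Let $\lambda=\lambda_k\in[\sqrt2,2)$ be a solution of
\begin{equation}\label{lk}
\lambda^k(2-\lambda)(1+\lambda)=2\,.
\end{equation}
One exists, because the left side is $2^{(k+1)/2}\ge2$ at $\sqrt2$ and is $0$
at $2$. Clearly $\lambda_k\to2$.

Put $\epsilon=1-\lambda/2$. Then $c_1=\lambda/2$ and $c_2=\lambda\epsilon$,
while (\ref{lk}) says that $\lambda^k\epsilon=1-p$. It follows that
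$$
c_n=\lambda^{n-1}\epsilon\le1-p\,,\qquad d_n=-\lambda^{n-1}
\qquad(2\le n\le k+1)\,,
$$
and that $c_n=p$ for $n\ge k+2$. Equation (\ref{lk}) also gives
$\sum_{j=1}^k\lambda^{-j}=(1-\lambda^{-k})/(\lambda-1)=\lambda/2$. By Lemma
\ref{value},
$$
\frac1{v_\lambda}
=\frac2\lambda\Bigl(\frac\lambda2-p-k\epsilon+p\,\frac\lambda2\Bigr)
=1-\frac{(k+p)(2-\lambda)}{\lambda}\,.
$$
Since $\gamma_2=1$ on $[0,1]$, we conclude that
$\int\varphi\gamma_\lambda\,dx=v_\lambda\ge1+k(2-\lambda)/2$.
\end{proof}

We end with Theorem \ref{ex2}.

\begin{proof}
Put $q=q(\lambda)=p-1/2$, an increasing function of $\lambda$. For all
$\lambda\in[\sqrt2,2]$,
$$
c_1-p=\lambda q\,,\qquad c_2-p=-\lambda^2q\,,\qquad
c_3-p=-\lambda(\lambda^2-2)q\,,
$$
where the last equality uses $c_2\le p-2q=1-p$. The first two terms of the
sum in Lemma \ref{value} are thus both equal to $\lambda q$. For
$\lambda=\sqrt2$ we have $c_3=p$, so that $1/v_{\sqrt2}=4q(\sqrt2)$.

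Now let $\lambda=\nu_\ell$ be the solution in $(\sqrt2,2)$ of
\begin{equation}\label{nl}
\lambda^{\ell-3}(\lambda^2-2)=2\,.
\end{equation}
The left side increases from $0$ to $2^{\ell-2}$ on this interval, and
$\nu_\ell\to\sqrt2$. We claim that
$$
c_n-p=(-\lambda)^{n-2}(\lambda^2-2)q\,,\qquad d_n=-(-\lambda)^{n-1}
\qquad(3\le n\le\ell-1)\,.
$$
This holds for $n=3$, and it passes from $n$ to $n+1$ as long as
$c_n>1/2=p-q$. By (\ref{nl}), the expression for $c_n-p$ equals
$2q(-1)^n\lambda^{n+1-\ell}$. It is positive for even $n$, and is at least
$-2q/\lambda^2>-q$ for odd $n\le\ell-3$. This proves the claim. At
$n=\ell-1$ we get $c_{\ell-1}=p-2q=1-p$, so $c_\ell=p$.

Lemma \ref{value} therefore applies. The terms with $3\le n\le\ell-1$ are all
equal to $(\lambda^2-2)q/\lambda$, whence
$$
\frac1{v_\lambda}=4q(\lambda)\,(1+\tau)\,,\qquad
\tau=(\ell-3)\,\frac{\lambda^2-2}{2\lambda^2}=(\ell-3)\lambda^{1-\ell}\,.
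$$
The second expression for $\tau$ gives $\tau\le(\ell-3)2^{(1-\ell)/2}\le1$.
The first, with $\ell-3\ge\ell/4$, gives $\tau\ge\ell(\lambda-\sqrt2)/16$.
As $q(\lambda)\ge q(\sqrt2)$, we obtain
$$
\int\varphi\gamma_\lambda\,dx=\frac{v_\lambda}{v_{\sqrt2}}\le\frac1{1+\tau}
\le1-\frac\tau2\le1-\frac{\ell(\lambda-\sqrt2)}{32}\,.\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bb} V. Baladi,
\textit{Positive transfer operators and decay of correlations,}
World Scientific, 2000.

\bibitem{Ba} V. Baladi,
\textit{On the susceptibility function of piecewise expanding interval maps,}
Comm. Math. Phys. {\bf 275} (2007) 839--859; arXiv:math/0612852.

\bibitem{BMS} V. Baladi, S. Marmi, and D. Sauzin,
\textit{Natural boundary for the susceptibility function of generic piecewise
expanding unimodal maps,}
Ergodic Theory Dynam. Systems {\bf 34} (2014); arXiv:1205.5226.

\bibitem{BS} V. Baladi and D. Smania,
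\textit{Linear response formula for piecewise expanding unimodal maps,}
Nonlinearity {\bf 21} (2008) 677--711; corrigendum, arXiv:1205.5468.

\bibitem{CD} F. Contreras and D. Dolgopyat,
\textit{Regularity of absolutely continuous invariant measures for piecewise
expanding unimodal maps,}
Nonlinearity {\bf 29} (2016); arXiv:1504.04214.

\bibitem{GHW} C. Gonz\'alez Tokman, B.R. Hunt, and P. Wright,
\textit{Approximating invariant densities of metastable systems,}
Ergodic Theory Dynam. Systems {\bf 31} (2011); arXiv:0905.0223.

\bibitem{HK} F. Hofbauer and G. Keller,
\textit{Ergodic properties of invariant measures for piecewise monotonic
transformations,} Math. Z. {\bf 180} (1982) 119--140.

\bibitem{ITN} S. Ito, S. Tanaka, and H. Nakada,
\textit{On unimodal linear transformations and chaos I, II,}
Tokyo J. Math. {\bf 2} (1979).

\bibitem{Ke} G. Keller,
\textit{Stochastic stability in some chaotic dynamical systems,}
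Monatsh. Math. {\bf 94} (1982) 313--333.

\bibitem{LY} A. Lasota and J.A. Yorke,
\textit{On the existence of invariant measures for piecewise monotonic
transformations,} Trans. Amer. Math. Soc. {\bf 186} (1973) 481--488.

\bibitem{LiY} T.Y. Li and J.A. Yorke,
\textit{Ergodic transformations from an interval into itself,}
Trans. Amer. Math. Soc. {\bf 235} (1978) 183--192.

\bibitem{MM} M. Mazzolena,
\textit{Dinamiche espansive unidimensionali: dipendenza della misura
invariante da un parametro,} Master's Thesis, Roma 2 (2007).

\bibitem{Ru97} D. Ruelle,
\textit{Differentiation of SRB states,}
Comm. Math. Phys. {\bf 187} (1997) 227--241; corrections and complements,
{\bf 234} (2003) 185--190.

\bibitem{Ru98} D. Ruelle,
\textit{General linear response formula in statistical mechanics, and the
fluctuation-dissipation theorem far from equilibrium,}
Phys. Lett. A {\bf 245} (1998) 220--224.

\bibitem{Ru05} D. Ruelle,
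\textit{Differentiating the absolutely continuous invariant measure of an
interval map $f$ with respect to $f$,}
Comm. Math. Phys. {\bf 258} (2005) 445--453.

\end{thebibliography}
\end{document}
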